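\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{mainA}{Theorem \ref{thm:main}}
\newtheorem*{mainB}{Theorem \ref{thm:continuum}}
\newcommand{\Z}{\mathbb{Z}}

\title{Unique Geodesics without Virtual Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated group with unique geodesics in a directed Cayley graph need not be virtually free, or even finitely presented. There are continuum many such groups, presented by confluent, length-reducing rewriting systems which share one finite alphabet and one set of normal forms.
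\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{rewriting system} $(\Sigma,T)$ consists of a finite alphabet $\Sigma$ and a set $T$ of rules $(L,R)$, each of which allows a subword $L$ to be replaced by $R$. Identifying words related by the rules produces a monoid, and we are interested in systems for which this monoid is a group $G$. If every rule shortens words and the system is confluent, then each element of $G$ has exactly one shortest spelling. Geometrically, the directed Cayley graph of $G$ is \emph{geodetic}: there is exactly one shortest dipath from any vertex to any other.

A long line of work, surveyed in \cite{MO}, asks what such a presentation says about the algebraic structure of $G$. Diekert \cite{Diekert} proved that $G$ is virtually free whenever $T$ is finite. Eisenberg and Piggott \cite{EP} proved Gilman's conjecture that if, in addition, all right-hand sides have length at most one, then $G$ is \emph{plain}, a free product of finitely many finite and infinite cyclic groups. Their proof begins with Diekert's theorem, and it allows alphabets which are not closed under inverses.

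For inverse-closed alphabets, the finiteness of $T$ is now known to be superfluous. Papasoglu \cite{Papasoglu} showed that hyperbolic groups with geodetic undirected Cayley graphs are virtually free, and Shapiro \cite{Shapiro} asked which groups have such Cayley graphs. Elder, Gardam, Piggott, Spriano and Townsend \cite{EGPST} removed the hypothesis of hyperbolicity: every locally finite, quasi-transitive, geodetic graph is quasi-isometric to a tree. They deduced that every group with a geodetic undirected Cayley graph is virtually free and is presented by finitely many length-reducing rules. So either hypothesis, finitely many rules or an inverse-closed alphabet, forces virtual freeness. One might expect that uniqueness of geodesics is the true reason in both cases. Our main result is that it is not. We write $F_r$ for the free group of rank $r$.

\begin{mainA}
For every nontrivial finite group $A$, the group $(A\wr\Z)*F_{4|A|-1}$ has a geodetic directed Cayley graph, and so is presented by a confluent, length-reducing rewriting system over a finite alphabet. This group is not finitely presented.
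\end{mainA}

The construction applies to a large family of groups resembling $A\wr\Z$, and the normal forms do not depend on which member is chosen.

\begin{mainB}
There are continuum many pairwise non-isomorphic groups presented by confluent, length-reducing rewriting systems over one alphabet of $32$ letters, all with the same irreducible words. None is finitely presented, and some have unsolvable word problem.
\end{mainB}

We also show that a system of this kind reduces to a finite one exactly when the group is hyperbolic (Theorem \ref{thm:hyperbolic}), that the free factor can be avoided if letters carry weights, and that the theorem of \cite{EGPST} on undirected graphs fails if ``one geodesic'' is weakened to ``at most six'' (Theorem \ref{thm:undirected}).

The description of lamplighter geodesics by left-first and right-first walks is well known; see Cleary and Taback \cite{CT}. What we add is a way to eliminate all ties among them. Subdividing edges at the cost of a free factor appears, for undirected Cayley graphs, in \cite{AEPT}.

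We do not settle the problem left open in \cite{EP}, which is to characterize the groups presented by \emph{finite}, confluent, length-reducing systems. Our examples necessarily have infinitely many rules. They show that a solution of that problem cannot rest on uniqueness of geodesics alone. We do not know whether a finitely presented group with a geodetic directed Cayley graph must be virtually free.

\section{Background}

\subsection{Notation}

Throughout, alphabets are finite, but sets of rules may be infinite. We write $\Sigma^*$ for the set of words over $\Sigma$ and $|U|$ for the length of a word $U$. Given a surjective monoid homomorphism $\Sigma^*\to G$ onto a group, we write $[U]$ for the image of $U$. The \emph{directed Cayley graph} has vertex set $G$ and an edge labeled $x$ from $g$ to $g[x]$ for each $g\in G$ and $x\in\Sigma$.

In a digraph, $d(u,v)$ is the least length of a dipath from $u$ to $v$, and a dipath of this length is a \emph{geodesic}. A word is \emph{geodesic} if it labels a geodesic in the directed Cayley graph. It is \emph{critical} if it is not geodesic but all of its proper subwords are.

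\subsection{Rewriting System Properties}

A system $(\Sigma,T)$ is \emph{length-reducing} if $|R|<|L|$ for all $(L,R)\in T$. It is \emph{confluent} if any two words obtained by rewriting a common word can themselves be rewritten to a common word. A word is \emph{irreducible} if no rule applies to it. In a confluent, length-reducing system each equivalence class contains exactly one irreducible word, and every word of the class rewrites to it \cite[Chapter 1]{BO}.

\begin{lemma}\label{lem:dictionary}
Let $\Sigma^*\to G$ be a surjective homomorphism onto a group. It is induced by a confluent, length-reducing system $(\Sigma,T)$ if and only if the directed Cayley graph is geodetic. In that case the irreducible words are the geodesic words, and a finite subset of $T$ forms a confluent system presenting $G$ if and only if there are finitely many critical words.
\end{lemma}

\begin{proof}
Given such a system, the irreducible word in a class is strictly shorter than all other words in that class. So the graph is geodetic, and the irreducible words are the geodesic words. In particular each critical word, being reducible with no reducible proper subword, is the left-hand side of a rule.

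Conversely, suppose that the graph is geodetic. For each critical word $L$, choose one rule $(L,R)$ with $[R]=[L]$ and $|R|<|L|$. Every non-geodesic word has a critical subword, so every word $U$ rewrites to the unique geodesic word for $[U]$. These rules therefore form a confluent system presenting $G$. If $T$ is given, the rules may be chosen from $T$, and the last assertion follows.
\end{proof}

The same proof applies when letters have positive integer weights. In that case a confluent \emph{weight-reducing} system exists exactly when dipaths of least weight are unique.

\section{Potential Obstructions to Unique Geodesics}

In this section $G$ is presented by a confluent, length-reducing system $(\Sigma,T)$. We identify two situations in which finitely many rules suffice, and which our examples must therefore avoid.

Choose $\lambda\geq1$ such that the inverse of each letter is represented by a word of length at most $\lambda$. If $L=L'x$ is critical, with $x$ a letter, and $[R]=[L]$, then $L'$ is geodesic and $[L']=[R][x]^{-1}$. Hence
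\begin{equation}\label{eq:critical}
|L|\leq |R|+\lambda+1.
\end{equation}
By Lemma \ref{lem:dictionary}, finitely many rules suffice whenever the right-hand sides have bounded length. In particular, the theorem of \cite{EP} holds for monadic systems with any number of rules.

The second obstruction is a pair of long parallel geodesics. The next lemma is a directed version of the ladder arguments of \cite{Papasoglu} and \cite{EPT}.

\begin{lemma}\label{lem:ladder}
Let $P_0,\dots,P_n$ and $Q_0,\dots,Q_n$ be the vertices of two vertex-disjoint geodesics in a geodetic digraph. Let $K$ be a positive integer with $d(P_i,Q_i)\leq K$ and $d(Q_i,P_i)\leq K$ for all $i$. Then $n<3^{2K+1}K$.
\end{lemma}

\begin{proof}
For $i\leq j$ put $c(i,j)=d(P_i,Q_j)-(j-i)$. The triangle inequality gives $-K\leq c(i,j)\leq K$, and it gives $c(i,j)\leq c(i',j')$ whenever $[i',j']\subseteq[i,j]$.

Let $j-i=3\ell$ with $\ell\geq K$, and suppose that
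\[
c(i,i+\ell)=c(i,j)=c(j-\ell,j).
\]
By the first equality, the unique geodesic from $P_i$ to $Q_j$ ends with $Q_{i+\ell},\dots,Q_j$. By the second, it begins with $P_i,\dots,P_{j-\ell}$. These two segments are disjoint and each has length $2\ell$, so the geodesic is longer than $4\ell$. But its length is $3\ell+c(i,j)\leq4\ell$, a contradiction.

Thus $c$ is strictly larger on one of the two outer thirds of $[i,j]$ than on $[i,j]$. If $n\geq3^{2K+1}K$, we can pass to such a third $2K+1$ times in succession. This is incompatible with $-K\leq c\leq K$.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
The following are equivalent:
\begin{enumerate}
\item a finite subset of $T$ forms a confluent system presenting $G$;
\item $G$ is virtually free;
\item $G$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Diekert's theorem \cite[Theorem 5]{Diekert}, and (2)$\Rightarrow$(3) is standard.

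Assume (3), and let $\delta$ be the undirected word metric. Since $\delta\leq d\leq\lambda\delta$, geodesic dipaths are uniform quasi-geodesics for $\delta$. Let $L=L'x$ be critical, and let $R$ be the geodesic word for $[L]$, so that $|R|\leq|L'|$. Let $P_i$ and $Q_i$ be the vertices of the dipaths from $1$ labeled $L'$ and $R$. Their final vertices are at $\delta$-distance at most one.

By stability of quasi-geodesics \cite[III.H.1.7]{BH}, there is a positive integer $D$, independent of $L$, such that each $P_i$ is within $\delta$-distance $D$ of some $Q_j$. As $i=d(1,P_i)$ and $j=d(1,Q_j)$, we have $|i-j|\leq\lambda D$. So for $i\leq|R|$, both $d(P_i,Q_i)$ and $d(Q_i,P_i)$ are at most $\lambda D(1+\lambda)$.

If $P_i=Q_j$, then $i=j$. If moreover $i\geq1$, then uniqueness of geodesics shows that $L$ and $R$ begin with the same letter. Deleting it leaves a non-geodesic proper subword of $L$, which is impossible. Hence the two dipaths are disjoint after their initial vertex. Lemma \ref{lem:ladder} bounds $|R|$, inequality \eqref{eq:critical} bounds $|L|$, and Lemma \ref{lem:dictionary} gives (1).
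\end{proof}

\section{Lamp Systems and Their Geodesics}

We need groups in which geodesics with adjacent endpoints can move far apart without ever running parallel for long. The following definition is close to that of the $\Z$-systems which arise in the study of twin trees \cite{GHM}; compare also the cross-wired lamplighter groups of \cite{CFK}.

\begin{definition}
Let $H$ be a group generated by a nontrivial finite subgroup $A$ and an element $t$, and put $A_i=t^iAt^{-i}$. We call $(H,A,t)$ a \emph{lamp system} if, for all integers $p<q$, the set
\[
N[p,q]=A_pA_{p+1}\cdots A_{q-1}
\]
is a subgroup of order $|A|^{q-p}$. We put $N[p,p]=\{1\}$.
\end{definition}

Counting, and taking inverses, we obtain two facts which will be used repeatedly.
\begin{enumerate}
\item[(F1)] Each element of $N[p,q]$ is uniquely an \emph{increasing} product $u_p\cdots u_{q-1}$, and uniquely a \emph{decreasing} product $u'_{q-1}\cdots u'_p$, with $u_i,u'_i\in A_i$.
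\item[(F2)] If $p\leq s\leq q$, each element of $N[p,q]$ is uniquely the product of an element of $N[s,q]$ and an element of $N[p,s]$, in this order.
\end{enumerate}
The union $N$ of the groups $N[p,q]$ is an infinite, locally finite, normal subgroup of $H$. Since the $A_i$ are distinct, $t$ has infinite order, and so $H=N\rtimes\langle t\rangle$.

\begin{example}\label{ex:lamps}
The wreath product $A\wr\Z$ is a lamp system. For a larger family, let $V$ be the vector space over $\mathbb{F}_2$ with basis $\{e_i\}_{i\in\Z}$, and let $J$ be any set of positive integers. Define a bilinear map $\beta\colon V\times V\to V$ by $\beta(e_i,e_j)=e_i$ if $i-j\in J$, and $\beta(e_i,e_j)=0$ otherwise. The rule
\[
(x,z)(x',z')=(x+x',\,z+z'+\beta(x,x'))
\]
makes $V\times V$ into a group $N_J$. Let $H_J=N_J\rtimes\langle t\rangle$, where $t$ acts by $e_i\mapsto e_{i+1}$, and let $A=\{0,e_0\}\times\{0,e_0\}\cong C_2\times C_2$.

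Because $\beta(e_i,e_j)=0$ for $i\leq j$, the set $A_p\cdots A_{q-1}$ consists of all pairs supported on $p,\dots,q-1$. This set is a subgroup of order $4^{q-p}$, so $(H_J,A,t)$ is a lamp system. For $j\geq1$, the elements $(e_0,0)$ and $(e_j,0)$ commute if and only if $j\notin J$.
\end{example}

For the rest of this section we fix a lamp system $(H,A,t)$.

\begin{lemma}\label{lem:notfp}
The group $H$ is not finitely presented.
\end{lemma}

\begin{proof}
By Bieri and Strebel \cite[Theorem A]{BS}, a finitely presented group with a homomorphism onto $\Z$ is an HNN extension of a finitely generated subgroup $B$ of the kernel, with stable letter mapping to a generator of $\Z$. Here the kernel is $N$, so $B$ would be finite. The group $H$ is amenable and so has no free subgroup of rank two. Hence both associated subgroups would equal $B$, forcing $N=B$. But $N$ is infinite.
\end{proof}

For each $a\in A$, introduce letters $a^+$ and $a^-$ with
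\[
[a^+]=at,\qquad [a^-]=t^{-1}a.
\]
A word in these letters traces a walk on $\Z$ which starts at $0$, steps up at each $a^+$, and steps down at each $a^-$. We call $\{i,i+1\}$ \emph{gap $i$}. A letter $a^\pm$ which crosses gap $i$ \emph{deposits} the element $t^iat^{-i}\in A_i$. If the walk ends at $m$, the word represents $nt^m$, where $n$ is the product of the deposits in the order in which they are made.

Fix $h=nt^m$ with $n\in N$. By (F1) there is a smallest interval $[p,q]$ which contains $0$ and $m$ and satisfies $n\in N[p,q]$. We call it the \emph{span} of $h$. The gaps between $0$ and $m$ are \emph{inner}, and the remaining gaps in $[p,q]$ are \emph{outer}.

The walk of any word representing $h$ visits the whole span. It crosses each inner gap an odd number of times, each outer gap a positive even number of times, and each other gap an even number of times. We call the word and its walk \emph{tight} if inner gaps are crossed once, outer gaps twice, and other gaps not at all. In general there are $e$ more upward steps and $e$ more downward steps than in a tight walk, for some $e\geq0$, which we call the \emph{excess}.

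A tight walk visits each side of the inner gaps in at most one out-and-back trip. So it moves monotonically along one of the routes
\begin{equation}\label{eq:routes}
0\to p\to q\to m\quad(m\geq0),\qquad\qquad 0\to q\to p\to m\quad(m\leq0).
\end{equation}
There is exactly one tight walk unless $m=0$ and $p<0<q$. In that case we call $h$ \emph{balanced}. A balanced element has two tight walks, and their last steps have opposite signs.

\begin{definition}
A word is \emph{standard} for $h$ if it represents $h$, is tight, and uses the letter $1^-$ for every downward crossing of an outer gap.
\end{definition}

\begin{lemma}\label{lem:standard}
Each tight walk for $h$ is traced by exactly one standard word for $h$. Moreover, whether a word is standard for the element it represents depends only on the word, and not on the lamp system containing $A$.
\end{lemma}

\begin{proof}
On the first route in \eqref{eq:routes}, every downward crossing is outer. The deposits of the upward letters form an arbitrary increasing product in $N[p,q]$, and (F1) gives existence and uniqueness.

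On the second route, the deposits multiply to $xyz$. Here $x\in N[0,q]$ is an arbitrary increasing product, $y\in N[m,0]$ is an arbitrary decreasing product, and $z\in N[p,m]$ is an arbitrary increasing product. Two applications of (F2), followed by (F1), give existence and uniqueness.

For the last assertion, take a word whose walk follows a route in \eqref{eq:routes}, where $[p,q]$ now denotes the range of the walk, and which uses $1^-$ on all downward crossings of gaps not between $0$ and $m$. The word is standard exactly when $[p,q]$ is the span of the element it represents. We claim that this happens exactly when each of the gaps $p$ and $q-1$, if it lies in $[p,q]$ but not between $0$ and $m$, is crossed upward by a letter other than $1^+$.

On the first route this is (F1). On the second route, if $q>0$, then $xyz\in N[p,q-1]$ if and only if $x\in N[p,q-1]$, that is, if and only if the last factor of $x$ is trivial. Similarly, if $p<m$, then $xyz\in N[p+1,q]$ if and only if the first factor of $z$ is trivial. This proves the claim, and the stated condition involves only the word.
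\end{proof}

An outer gap is crossed in both directions, and in a symmetric generating set either crossing could make the required deposit. We remove this source of ties by charging for downward deposits. Assign the weights
\[
w(a^+)=1\quad(a\in A),\qquad w(1^-)=2,\qquad w(a^-)=3\quad(a\neq1),
\]
and call the letters of weight $3$ \emph{marked}.

\begin{lemma}\label{lem:weights}
All standard words for $h$ have the same weight, which we denote by $w(h)$. A tight word for $h$ which is not standard has weight greater than $w(h)$. A word for $h$ which is not tight has weight at least $w(h)+2$.
\end{lemma}

\begin{proof}
Let $b$ be the number of upward steps plus twice the number of downward steps in a tight walk for $h$. A word of excess $e$ with $k$ marked letters has weight $b+3e+k$.

If $m\geq0$, put $\mu=0$. If $m<0$, write $n=u_{q-1}\cdots u_p$ as a decreasing product, and let $\mu$ be the number of inner gaps $i$ with $u_i\neq1$.

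Suppose that $m<0$ and that a word for $h$ crosses the inner gap $i$ just once. All earlier deposits are at gaps above $i$, and all later deposits are at gaps below $i$. By uniqueness of decreasing products, the deposit at gap $i$ is $u_i$. In particular, it is made by a marked letter exactly when $u_i\neq1$.

It follows that, whatever the sign of $m$, a tight word has exactly $\mu$ marked letters on inner gaps. Its weight is $b+\mu$ if it is standard, and larger otherwise. A word of excess $e\geq1$ crosses at most $e$ inner gaps more than once, so it has at least $\mu-e$ marked letters. Its weight is at least $b+\mu+2e$.
\end{proof}

One tie remains, between the two standard words of a balanced element. We break it by recording the sign of the last step.

Let $X$ be the weighted digraph with vertex set $H\times\{+,-\}$ and the following edges out of each vertex $(h,\sigma)$:
\begin{enumerate}
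\item for each letter $a^\varepsilon$, a \emph{step} to $(h[a^\varepsilon],\varepsilon)$, of weight $w(a^\varepsilon)$;
\item a \emph{switch} to $(h,-\sigma)$, of weight $1$.
\end{enumerate}
The group $H$ acts freely on $X$ by left multiplication.

\begin{proposition}\label{prop:X}
From any vertex of $X$ to any other there is a unique dipath of least weight.
\end{proposition}

\begin{proof}
It suffices to consider dipaths from $(1,\sigma)$ to $(h,\tau)$. In a lightest dipath a switch can only be the last edge. Indeed, two consecutive switches can be deleted, and so can a switch followed by a step, because the head of a step does not depend on the sign of its tail.

A lightest dipath therefore consists of the steps of a word $U$ representing $h$, followed by a switch exactly when the sign reached is not $\tau$. A standard word gives such a dipath of weight at most $w(h)+1$. By Lemma \ref{lem:weights}, $U$ is tight. The standard word with the same walk reaches the same sign, so Lemma \ref{lem:weights} also shows that $U$ is standard.

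If $h$ is not balanced, there is only one standard word. If $h$ is balanced, exactly one of its two standard words ends with sign $\tau$. That word gives weight $w(h)$, and the other gives weight $w(h)+1$.
\end{proof}

The proof shows that the lightest dipaths are those which read a standard word, together with those which read a standard word for a non-balanced element and then switch. A standard word represents a balanced element exactly when its walk is closed and visits both sides of $0$. By Lemma \ref{lem:standard}, this description depends only on $A$.

\section{Main Result}

It remains to remove the weights and to pass to a single orbit of vertices. Let $X'$ be obtained from $X$ by replacing each edge of weight $k$ by a dipath of $k$ edges through $k-1$ new vertices.

\begin{lemma}\label{lem:subdivide}
The digraph $X'$ is geodetic, and $H$ acts freely on it with $4|A|$ orbits of vertices and $8|A|$ orbits of edges.
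\end{lemma}

\begin{proof}
Each new vertex has one incoming edge and one outgoing edge. So a geodesic either stays inside one subdivided edge, or consists of a forced initial segment, a lightest dipath of $X$, and a forced final segment. Uniqueness follows from Proposition \ref{prop:X}.

For each of the two orbits of vertices of $X$, there are $|A|+1$ orbits of outgoing edges of weight $1$, one of weight $2$, and $|A|-1$ of weight $3$. These contribute $2|A|-1$ orbits of new vertices and $4|A|$ orbits of edges to $X'$.
\end{proof}

\begin{lemma}\label{lem:fold}
Suppose that a group $H$ acts freely on the vertices of a geodetic digraph $Y$, with $r+1$ orbits of vertices and a finite set $\Sigma$ of orbits of edges. Then $H*F_r$ has a geodetic directed Cayley graph with alphabet $\Sigma$. A word over $\Sigma$ is geodesic if and only if each of its maximal subwords forming a dipath in $H\backslash Y$ lifts to a geodesic of $Y$.
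\end{lemma}

\begin{proof}
Let $v_0,\dots,v_r$ represent the vertex orbits. Let $y_1,\dots,y_r$ be a basis of $F_r$, put $y_0=1$, and put $G=H*F_r$. Each $x\in\Sigma$ contains a unique edge of the form $v_i\to hv_j$, and we set $[x]=y_i^{-1}hy_j$. Let $\Gamma$ be the digraph on $G$ with an edge $g\to g[x]$ for each $g\in G$ and $x\in\Sigma$.

For $\gamma\in G$, the map $hv_i\mapsto\gamma hy_i$ embeds $Y$ in $\Gamma$, and its image $Y_{\gamma H}$ depends only on the coset $\gamma H$. Every edge of $\Gamma$ lies in exactly one of these copies: if $x$ starts in the orbit of $v_i$, then the edge labeled $x$ at $g$ lies in the copy indexed by $gy_i^{-1}H$. The vertex $g$ lies in precisely the $r+1$ copies indexed by the cosets $gy_i^{-1}H$.

The incidence graph $B$ between vertices and copies is therefore the Bass--Serre tree of $G$, regarded as the fundamental group of a graph of groups with two vertices, carrying $\{1\}$ and $H$, joined by $r+1$ edges with trivial groups. As $B$ is connected and $Y$ is strongly connected, $\Gamma$ is strongly connected. Hence $\Sigma$ generates $G$ as a monoid, and $\Gamma$ is the directed Cayley graph.

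Cut a dipath from $g$ to $g'$ without repeated vertices into maximal pieces lying in single copies. The pieces determine a path without backtracking from $g$ to $g'$ in the tree $B$. So the copies, and the endpoints of the pieces, are determined by $g$ and $g'$. The unique geodesic from $g$ to $g'$ is obtained by using the unique geodesic in each of these copies. Finally, consecutive edges lie in the same copy exactly when their labels form a dipath in $H\backslash Y$, which gives the description of geodesic words.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(H,A,t)$ be a lamp system, for example $H=A\wr\Z$ with $A$ a nontrivial finite group. Then $H*F_{4|A|-1}$ has a geodetic directed Cayley graph, and so is presented by a confluent, length-reducing rewriting system, over an alphabet of $8|A|$ letters. The alphabet and the set of irreducible words depend only on $A$. The group is not finitely presented.
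\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:fold} to $Y=X'$, using Lemma \ref{lem:subdivide}, and then apply Lemma \ref{lem:dictionary}. The quotient $H\backslash X'$ depends only on $A$. By the remark after Proposition \ref{prop:X}, so does the set of its dipaths which lift to geodesics, and hence so does the set of geodesic words. The group $H$ is a retract of $H*F_{4|A|-1}$, and retracts of finitely presented groups are finitely presented. The last assertion thus follows from Lemma \ref{lem:notfp}.
\end{proof}

\begin{theorem}\label{thm:continuum}
There are continuum many pairwise non-isomorphic groups presented by confluent, length-reducing rewriting systems over one alphabet of $32$ letters, all with the same irreducible words. None is finitely presented, and some have unsolvable word problem.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to the groups $H_J$ of Example \ref{ex:lamps}, obtaining groups $G_J=H_J*F_{15}$ with a common alphabet $\Sigma$. In Lemma \ref{lem:fold} take $v_0=(1,+)$, so that a dipath from $(1,+)$ to $(h,+)$ gives a word representing $h$.

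Put $a=(e_0,0)$. The elements $t$ and $at$ are reached by single steps, and $t^{-1}$ by a step and a switch. So $t$, $t^{-1}$ and $a$ are represented by words which do not depend on $J$. We can therefore compute from $j\geq1$ a pair of words, independent of $J$, representing $a\cdot t^jat^{-j}$ and $t^jat^{-j}\cdot a$. These words are equal in $G_J$ if and only if $j\notin J$.

It follows that the word problem of $G_J$ is unsolvable when $J$ is not recursive. It also follows that distinct sets $J$ give distinct congruences on $\Sigma^*$. A countable group receives only countably many homomorphisms from $\Sigma^*$, so the groups $G_J$ fall into continuum many isomorphism classes.
\end{proof}

In Lemma \ref{lem:weights} we used the freedom to price the two directions differently. When the lamps have order three, the sign of a deposit can play the same role, and this gives two further results.

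\begin{theorem}\label{thm:undirected}
Let $H=C_3\wr\Z$.
\begin{enumerate}
\item The group $H$ acts freely, with four orbits of vertices, on a locally finite undirected graph $\Lambda$ in which any two vertices are joined by at most six geodesics. The graph $\Lambda$ is not quasi-isometric to a tree.
\item An extension $H\rtimes C_2$, which is solvable and not finitely presented, is presented by a confluent, weight-reducing rewriting system over seven letters.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A=\langle a\rangle$. To form $\Lambda$, join each $h\in H$ to $ha^kt$ by an undirected path of $k+1$ edges, for $k=0,1,2$. A route between elements of $H$ traces a walk on $\Z$. Crossing gap $i$ by a path of type $k$ costs $1$ plus a surcharge of $k$. It adds $k$ to the $i$th coordinate in $\bigoplus\Z/3$ if made upward, and subtracts $k$ if made downward.

Consider a route from $1$ to an element with coordinates $c_i$. A gap with $c_i\neq0$ incurs a total surcharge of at least $1$, however often it is crossed. On a gap crossed once the type is forced, and the surcharge is $0$ if $c_i=0$ and at most $2$ otherwise. On a gap crossed twice there is a unique cheapest pair of types (upward, downward), namely $(0,0)$, $(1,0)$ or $(0,1)$ according as $c_i=0$, $1$ or $2$, and no number of crossings does better.

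A route of excess $e\geq1$ thus spends $2e$ on additional crossings, and saves at most $1$ on each of at most $e$ inner gaps. So geodesics are tight, and each tight walk carries exactly one geodesic. Two elements $h,h'$ of $H$ are therefore joined by one geodesic, unless $h^{-1}h'$ is balanced, when they are joined by two whose last steps have opposite signs.

(1) Call the image of an element of $H$ in $\Z$ its height. Two vertices interior to the same path are equal or adjacent. In all other cases, a geodesic passes from its first vertex to one of at most two elements of $H$, which have different heights, and reaches its last vertex from one of at most two such elements. Among the resulting pairs, of which there are at most four, at most two have equal heights. So there are at most six geodesics. The graph $\Lambda$ is quasi-isometric to $H$. A finitely generated group quasi-isometric to a tree is hyperbolic, hence finitely presented, and $H$ is not (Lemma \ref{lem:notfp}).

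(2) Form a weighted digraph on $H\times\{+,-\}$ as in Proposition \ref{prop:X}, with switches of weight $1$, upward steps $a^kt$, and downward steps $(a^kt)^{-1}$. Give both steps of type $k$ the weight $2(k+1)$. Since these weights are even, a word which is not of least weight exceeds the least weight by at least $2$. The argument of Proposition \ref{prop:X} then shows that lightest dipaths are unique.

The assignment $t\mapsto t^{-1}$, $a\mapsto t^{-1}a^{-1}t$ defines an automorphism $\varphi$ of $H$ of order two, which sends each $a^kt$ to its inverse. Hence $(h,\sigma)\mapsto(\varphi(h),-\sigma)$ is a weight-preserving automorphism of the digraph, and $H\rtimes\langle\varphi\rangle$ acts simply transitively on the vertices. The digraph is therefore a weighted directed Cayley graph of this group, with seven edges out of each vertex, and the weighted form of Lemma \ref{lem:dictionary} applies. The group contains the metabelian group $H$ with index two, so it is solvable and not finitely presented.
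\end{proof}

The graph $\Lambda$ is not a Cayley graph, and the construction of Lemma \ref{lem:fold} does not help, since numbers of geodesics multiply along a tree of copies. We do not know whether a group with a $k$-geodetic undirected Cayley graph, in the sense of \cite{EPT}, must be virtually free.

\begin{thebibliography}{EGPST}

\bibitem[AEPT]{AEPT} J. Abraham, M. Elder, A. Piggott and K. Townsend, \emph{New constructions of free products and geodetic Cayley graphs}, arXiv:2509.22188.

\bibitem[BS]{BS} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem[BO]{BO} R. V. Book and F. Otto, \emph{String-Rewriting Systems}, Springer, 1993.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[CT]{CT} S. Cleary and J. Taback, \emph{Dead end words in lamplighter groups and other wreath products}, Q. J. Math. \textbf{56} (2005), 165--178.

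\bibitem[CFK]{CFK} Y. Cornulier, D. Fisher and N. Kashyap, \emph{Cross-wired lamplighter groups}, New York J. Math. \textbf{18} (2012), 667--677.

\bibitem[D]{Diekert} V. Diekert, \emph{Some remarks on presentations by finite Church--Rosser Thue systems}, STACS 87, Lecture Notes in Comput. Sci. \textbf{247}, Springer, 1987, 272--285.

\bibitem[EP]{EP} A. Eisenberg and A. Piggott, \emph{Gilman's conjecture}, arXiv:1806.06155.

\bibitem[EGPST]{EGPST} M. Elder, G. Gardam, A. Piggott, D. Spriano and K. Townsend, \emph{Graphs and groups with unique geodesics}, arXiv:2311.03730.

\bibitem[EPT]{EPT} M. Elder, A. Piggott and K. Townsend, \emph{On $k$-geodetic graphs and groups}, arXiv:2211.13397.

\bibitem[GHM]{GHM} M. Gr\"uninger, M. Horn and B. M\"uhlherr, \emph{Moufang twin trees of prime order}, Adv. Math. \textbf{302} (2016), 1--24.

\bibitem[MO]{MO} K. Madlener and F. Otto, \emph{About the descriptive power of certain classes of finite string-rewriting systems}, Theoret. Comput. Sci. \textbf{67} (1989), 143--172.

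\bibitem[P]{Papasoglu} P. Papasoglu, \emph{Geometric methods in group theory}, Ph.D. thesis, Columbia University, 1993.

\bibitem[S]{Shapiro} M. Shapiro, \emph{Pascal's triangles in abelian and hyperbolic groups}, J. Austral. Math. Soc. Ser. A \textbf{63} (1997), 281--288.

\end{thebibliography}

\end{document}
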